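\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\dB}{\dim_{\mathrm B}}
\newcommand{\dHa}{\dim_{\mathrm H}}
\newcommand{\ub}{\overline{\dim}_{\mathrm B}}
\newcommand{\lb}{\underline{\dim}_{\mathrm B}}

\title{On the packing dimension of overlapping box-like self-affine sets in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fraser computed the packing and box dimensions of planar box-like self-affine sets under a rectangular open set condition. We treat box-like sets in every dimension, with no separation condition. From the linear parts and the exact overlaps we define a pressure type exponent $s$ and a fibre exponent $\beta\geq 1$, and prove that the lower box and packing dimensions always lie between $s/\beta$ and $s$. The factor $\beta$ is optimal. We obtain an exact formula when $\beta=1$, which means that no row of cylinders has exponentially more members than would fit in it. This counting condition allows heavy overlaps in the system and in all its projections. It cannot be relaxed to $\beta<1+\varepsilon$: in $\R^3$, two such systems with the same linear parts and the same exact overlaps can have different packing dimensions.
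\\ \\
\emph{Mathematics Subject Classification} 2020: primary 28A80, secondary 28A78, 37C45.
\\ \\
\emph{Key words and phrases}: packing dimension, box dimension, self-affine, exact overlaps, entropy, product formula.
\end{abstract}

\section{Introduction}

An invertible affine map of $\R^d$ preserves the class of boxes with sides parallel to the axes when its linear part has exactly one non-zero entry in each row and column. The attractor $F$ of a finite iterated function system (IFS) of contractions of this form is called \emph{box-like}. Planar examples include the carpets of Bedford \cite{bed}, McMullen \cite{mcm}, Lalley and Gatzouras \cite{lg}, Bara\'nski \cite{bar}, and Feng and Wang \cite{fw}.

For $d=2$, let $s_1,s_2$ be the box dimensions of the projections of $F$ to the axes. The composition indexed by a word $w$ takes the unit square to a rectangle of base $\lambda_1$ and height $\lambda_2$. Put $\psi^r(w)=\lambda_1^{s_1}\lambda_2^{r-s_1}$ if $\lambda_1\geq\lambda_2$, and $\psi^r(w)=\lambda_2^{s_2}\lambda_1^{r-s_2}$ otherwise. Let $s_*$ be the unique $r$ for which $\lim_n(\sum_{|w|=n}\psi^r(w))^{1/n}=1$.

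\begin{thm}[Fraser \cite{fra}]\label{fraser}
A planar box-like set satisfies $\dP F=\ub F\leq s_*$. If the open set condition holds with a rectangle as the open set, then $\dP F=\dB F=s_*$.
\end{thm}

Later work has allowed overlaps or raised the ambient dimension. Fraser and Shmerkin \cite{fs} and Pardo-Sim\'on \cite{ps} studied carpets with translated rows or columns, and B\'ar\'any and David \cite{bd} studied diagonal carpets with weakly separated projections. Fraser and Jurga \cite{fj} obtained bounds, and in some cases exact values, for box-like sets in $\R^3$. Kolossv\'ary \cite{kol} found the box dimension of diagonal systems in $\R^d$ whose principal projections are separated.

On the line, the overlapping case was recently settled by OpenAI \cite{oai} and by Kittle and Kogler \cite{kk}, following Hochman \cite{hoc}. We use the homogeneous case of their theorem. Here $H$ denotes Shannon entropy.

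\begin{thm}[\cite{kk,oai}]\label{line}
Let $0<\rho<1$, let $D_0,D_1,\dots$ be independent copies of a finitely supported real random variable, and let $h=\lim_n \frac1n H(\sum_{k<n}\rho^kD_k)$. Then the law of $\sum_{k\geq0}\rho^kD_k$ has dimension $\min\{1,h/\log(1/\rho)\}$.
\end{thm}

This law is exact dimensional \cite{fh}, so the theorem gives both its Hausdorff and its entropy dimension. Rapaport \cite{rap2} went on to show that a diagonal system in $\R^d$ has the dimension predicted by its affinity dimension if no coordinate has exact overlaps and no two coordinates have identical contraction ratios. Exact overlaps in the coordinates are, however, the typical feature of carpets. When they are present, Banaji \cite{ban} has shown that the box dimension of a diagonal self-affine set in $\R^3$ need not exist.

Our aim is to identify what separation is needed for. If cylinders are disjoint, then a row of them cannot have more members than there is room for. We show that this numerical consequence of separation is already enough for a dimension formula, in every dimension and with arbitrary exact overlaps. When it fails, the error is controlled by the extent of the failure (Theorem \ref{main}). We also show that for $d\geq3$ no formula in terms of the linear parts and the exact overlaps can give the packing dimension of every box-like set (Theorem \ref{sharp}).

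\subsection{Box-like self-affine sets and notation}

Fix a box-like IFS $\{S_i\}_{i\in\I}$ on $\R^d$ with attractor $F$. For a finite word $w=i_1\dots i_n$, possibly empty, let $S_w=S_{i_1}\circ\dots\circ S_{i_n}$ and let $A_w$ be its linear part. For non-empty $J\subseteq\{1,\dots,d\}$ let $\pi_J:\R^d\to\R^J$ be the coordinate projection. Then
\[
\pi_jS_w(x)=r_j(w)\,x_{p_w(j)}+b_j(w)
\]
for a permutation $p_w$, and $p_{ww'}=p_{w'}\circ p_w$. These permutations form a group $G$. The numbers $\lambda_j(w)=|r_j(w)|$ are the side lengths of $S_w([0,1]^d)$. We call $J$ \emph{relevant} if $J=\{j:\lambda_j(w)>\delta\}$ for some $w$ and some $\delta\in(0,1)$.

A word $w$ is \emph{diagonal} if $p_w$ is the identity. Coordinates $i$ and $j$ are \emph{equivalent} if $\lambda_i(w)=\lambda_j(w)$ for all diagonal $w$. A subspace $V\subseteq\R^J$ is \emph{graded} if $V=\bigoplus_C(V\cap\R^C)$, where $C$ runs over the equivalence classes in $J$. If no two coordinates are equivalent, the graded subspaces are just the coordinate subspaces. For diagonal $w$, with $\lambda_C(w)$ the common side length in the class $C$, put
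\[
\lambda_V(w)=\prod_C\lambda_C(w)^{\dim (V\cap\R^C)}.
\]

A \emph{family} is a non-empty finite set $\W$ of non-empty diagonal words with a common linear part. We write $\chi_j(\W)=-\log\lambda_j(w)$ for $w\in\W$. Finally, $\one=(1,\dots,1)$, and $N_\delta(E)$ is the number of cubes of the $\delta$-mesh which meet $E$. For the basic theory of dimension see \cite{fal}.

\section{Results}

\subsection{The dimension formula}

For $t\in[0,\infty)^d$ define
\[
\zeta_J(t)=\sum_{\phi}\ \prod_{j\in J}\lambda_j(\phi)^{t_j},
\]
where $\phi$ runs over the \emph{distinct} maps $\pi_JS_w$, and $\lambda_j(\phi)=\lambda_j(w)$. Given a permutation $\sigma$ of $\{1,\dots,d\}$, call $t$ \emph{$\sigma$-admissible} if every relevant set of the form $J=\{\sigma(1),\dots,\sigma(k)\}$ satisfies
\[
\zeta_J(t)<\infty\qquad\text{or}\qquad t_j\geq1\ \text{ for all } j\in J.
\]
Our pressure type exponent is
\begin{equation}\label{sdef}
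s=\max_\sigma\ \inf\{t_1+\dots+t_d : t\text{ is $\sigma$-admissible}\}.
\end{equation}

To measure crowding, for a diagonal word $w$ and a graded $V\subseteq\R^J$ let
\[
n_{J,V}(w)=\#\big\{\pi_JS_{w'} : A_{w'}=A_w,\ \ \pi_JS_{w'}(0)-\pi_JS_w(0)\in V\big\}.
\]
This is the number of distinct congruent cylinders in the exactly aligned row, or fibre, through $w$ in the direction $V$. There is room in this fibre for about $\lambda_V(w)^{-1}$ disjoint ones.

\begin{defn}
The \emph{fibre exponent} $\beta$ is the infimum of the numbers $b\geq1$ such that, for each relevant $J$ and each graded $V\neq\R^J$, the product $n_{J,V}(w)\lambda_V(w)^b$ is bounded over all diagonal words $w$.
\end{defn}

It is finite, since the number of words grows at most exponentially. Neither $s$ nor $\beta$ involves the distances between distinct cylinders. Our main result is the following.

\begin{thm}\label{main}
Every box-like self-affine set $F\subset\R^d$ satisfies
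\[
s/\beta\ \leq\ \lb F\ \leq\ \ub F\ =\ \dP F\ \leq\ s.
\]
In particular, if $\beta=1$, then $\dP F=\dB F=s$.
\end{thm}

The proof is in Section \ref{mainproof}. Section \ref{factor} shows that the lower bound can be attained when $\beta>1$. We first record how Theorem \ref{fraser} fits in.

\begin{cor}
Let $d=2$. If $\beta=1$ and the maps $S_w$ are all distinct, then $\dP F=\dB F=\min\{2,s_*\}$. Both hypotheses follow from the open set condition, with any open set.
\end{cor}

\begin{proof}
By the upper bound in Theorem \ref{fraser}, it suffices to show that $s_*\leq r$ whenever $s<r<2$. Choose $t$, admissible for the identity permutation, with $t_1+t_2<r$. Then $\zeta_{\{1,2\}}(t)<\infty$. If some word has $\lambda_1>\lambda_2$, then $\{1\}$ is relevant, so $t_1\geq1$ or $\zeta_{\{1\}}(t)<\infty$, and in either case $t_1\geq s_1$. Hence $\psi^r(w)\leq\lambda_1(w)^{t_1}\lambda_2(w)^{t_2}$ whenever $\lambda_1(w)\geq\lambda_2(w)$. The other permutation deals with the remaining words. Thus $\sum_w\psi^r(w)<\infty$ and $s_*\leq r$. For the last assertion use Lemma \ref{criteria}(a) below.
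\end{proof}

Next suppose that all exact overlaps come from shared rows and columns at the first level. Then the hypothesis can be checked by finitely many inequalities, and (\ref{sdef}) reduces to finitely many convex minimisation problems.

\begin{cor}\label{pattern}
Suppose that all the $A_i$ are diagonal and that no two coordinates are equivalent. Let $\I_J$ be the set of distinct maps of $\R^J$ induced by the $S_i$, and suppose that each $\I_{\{j\}}$ freely generates a semigroup. Assume that
\begin{equation}\label{room}
\sum_{\phi\in\I_J\text{ inducing }\phi'}\ \prod_{j\in I}\lambda_j(\phi)\leq1
\end{equation}
for all relevant $J$, all $\emptyset\neq I\subsetneq J$ and all $\phi'\in\I_{J\setminus I}$. Then $\dP F=\dB F=s$, and $\zeta_J(t)<\infty$ if and only if $\sum_{\phi\in\I_J}\prod_{j\in J}\lambda_j(\phi)^{t_j}<1$.
\end{cor}

\begin{proof}
Each $\I_J$ generates freely, so $\zeta_J$ is a geometric series. Multiplying the inequalities (\ref{room}) along a word $w$ gives $n_{J,V}(w)\lambda_V(w)\leq1$ for $V=\R^I$.
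\end{proof}

\subsection{The fibre exponent}

The condition $\beta=1$ holds in several quite different situations, which may be mixed within one system.

\begin{lma}\label{criteria}
We have $\beta=1$ if each relevant $J$ with $|J|\geq2$ satisfies at least one of the following conditions.
\begin{itemize}
\item[(a)] There is a ball $U$ such that, for diagonal words with $A_w=A_{w'}$, either $\pi_JS_w=\pi_JS_{w'}$ or $\pi_JS_w(U)\cap\pi_JS_{w'}(U)=\emptyset$.
\item[(b)] No two coordinates in $J$ are equivalent and, for diagonal $w$, each of the maps $\pi_jS_w$ with $j\in J$ determines $\pi_JS_w$.
\item[(c)] $\dHa\pi_jF<1$ for all $j\in J$.
\end{itemize}
\end{lma}

This is proved in Section \ref{critproof}. Condition (a) covers the separation hypotheses of \cite{fra} and \cite{kol}. Condition (b) covers the hypotheses of \cite{rap2}, where the Hausdorff dimension is also found. By (c), a box-like set of Hausdorff dimension less than $1$ always has a box dimension. Section \ref{example} contains a system with $\beta=1$ for which (b) and (c) fail and no separation is imposed.

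One would like a corrected formula which is valid for all $\beta$. For $d\geq3$ there is none, even if $\beta$ is close to $1$.

\begin{thm}\label{sharp}
For every $\varepsilon>0$ there are two IFSs on $\R^3$ with the same index set, the same common diagonal linear part, the same exact overlaps in every coordinate projection, and fibre exponents less than $1+\varepsilon$, whose attractors $F$ and $F'$ satisfy
\[
\dP F'<\dP F<1+\varepsilon\qquad\text{and}\qquad\lb F<\dP F.
\]
In $\R^4$ there are such systems which satisfy the open set condition with a box as the open set.
\end{thm}

The construction, given in Section \ref{liouville}, adapts that of Banaji \cite{ban}, to whom the non-existence of the box dimension is due. The additional points are the sharpness of the threshold and the comparison of packing dimensions. When $\beta>1$ we obtain only bounds, even in the plane or for algebraic parameters.

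\section{Examples}

In the first two examples $\theta_1,\theta_2,\dots$ are real numbers which are linearly independent over $\Q$. For any integer $m\geq2$ the maps $x\mapsto x/m+\theta_a$ then freely generate a semigroup.

\subsection{Overlaps in every projection}\label{example}

Consider the $28$ maps
\[
(x,y,z)\mapsto(x/4+\theta_a,\ y/5+\theta_b,\ z/6+\theta_c),
\]
where $1\leq a,b,c\leq7$ and both $b-a$ and $c-b$ are $0$ or $1$ modulo $7$. Each coordinate carries seven free generators, which is more than there is room for. Every proper coordinate projection has exact overlaps.

The relevant sets are $\{1\}$, $\{1,2\}$ and $\{1,2,3\}$, and the corresponding sets $\I_J$ have $7$, $14$ and $28$ elements. Each sum in (\ref{room}) has at most four terms, each at most $1/4$, so Corollary \ref{pattern} applies. We must minimise $t_1+t_2+t_3$ subject to $t_1\geq1$, $4^{t_1}5^{t_2}\geq14$ and $4^{t_1}5^{t_2}6^{t_3}\geq28$. This gives
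\[
\dP F=\dB F=1+\frac{\log(7/2)}{\log5}+\frac{\log2}{\log6}\approx2.165,
\]
whatever the Diophantine properties of the $\theta_a$. The affinity dimension is approximately $2.188$.

\subsection{The factor $\beta$}\label{factor}

Let $d\geq2$ and $m\leq M\leq m^d$, and consider the maps $x\mapsto x/m+\theta_a\one$ for $1\leq a\leq M$. Only $\{1,\dots,d\}$ is relevant, and $s=\beta=\log M/\log m$, the most crowded direction being $V=\R\one$. Since $F$ lies in this line, $\dB F=1=s/\beta$.

\subsection{Liouville translations}\label{liouville}

We prove Theorem \ref{sharp}. Fix integers $K\geq5$ and $m>8^K$ with $3/K<\varepsilon$, and put $a=m^K$. All maps have linear part $\mathrm{diag}(a^{-1},a^{-1},a^{-3/2})$. Given a parameter $\theta$, the translations are
\[
\begin{array}{lll}
\text{type I:}&(P+\theta m^3Q,\,0,\,Z),& 0\leq P<a,\quad 0\leq Q<m,\quad 0\leq Z<m^2,\\
\text{type II:}&(R,\,Y,\,0),& 0\leq R<m^3,\quad 1\leq Y\leq m^{K-1},
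\end{array}
\]
with integer digits. Let $n_j=2^{3^j}$, and let $F$ and $F'$ correspond to the parameters
\[
\tau=\sum_{j\geq1}\big(ma^{-n_j}+a^{-2n_j}\big)\qquad\text{and}\qquad\tau'=\sum_{j\geq1}a^{-n_j}.
\]
Both are irrational, so the exact overlaps agree. In each coordinate $j$ there are at most $\lambda_j^{-1-1/K}$ distinct first level maps, so $\beta\leq1+1/K$ by (\ref{product}) below. Put $\delta=a^{-3n}=m^{-3Kn}$ and number the letters of a word from $0$. Implied constants may depend on $m$ and $K$.

\medskip\noindent\emph{Upper bounds.} Up to an error $O(\delta)$, a point of the attractor is determined by the translation of its first $2n$ letters and the first two coordinates of the translations of the next $n$ letters. The latter allow at most $(2m^{K+2})^n$ choices. Fix one of the $4^n$ patterns of types for the first $2n$ letters, with $l$ letters of type II. There are $m^{(2K+6)n-l}$ words with this pattern. For every parameter we therefore have $N_\delta=O(8^nm^{(3K+8)n})$, and the packing dimension is at most $1+3/K$.

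We can do better along any sequence of $n$ for which
\begin{equation}\label{approx}
\theta=u+va^{-N}+O(\delta),\qquad u\in a^{-r}\Z,\quad r=o(n),\quad v\in\{0,1\},
\end{equation}
with $r,N\in\mathbb N$. Consider the first coordinate of the translation of the first $2n$ letters. The terms $vm^3a^{-N-k}Q_k$ with $N+k>3n$ add up to $O(\delta)$. Those with $2n<N+k\leq3n$ allow at most $m^n$ choices. Everything else adds up to a bounded element of $a^{-2n-r}\Z$. Including the other two coordinates, the translation lies within $O(\delta)$ of one of at most
\[
m^{2Kn+o(n)}\,m^n\,m^{(K-1)l}\,m^{2(2n-l)}=m^{(2K+5)n+(K-3)l+o(n)}
\]
points. Using this bound for $l<n/K$, and the number of words for $l\geq n/K$, gives
\begin{equation}\label{small}
N_\delta\leq8^nm^{(3K+8-1/K)n+o(n)}.
\end{equation}
For $\tau'$, condition (\ref{approx}) holds for all large $n$: take $N=n_j$ and $r=n_{j-1}$, where $n_j\leq3n<n_{j+1}$. For $\tau$ it holds along $n=n_j^2$, with $v=0$ and $r=2n_j$. As $m>8^K$, (\ref{small}) shows that $\dP F'$ and $\lb F$ are strictly less than $(3K+8)/(3K)$.

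\medskip\noindent\emph{Lower bound.} Let $\theta=\tau$ and $n=n_j$. Take the words $w$ consisting of $2n$ letters of type I followed by $n$ of type II, with $Q_k=0$ for $k\geq2n-2n_{j-1}$. There are $m^{(3K+8)n-o(n)}$ of them, and $S_w(0)\in F$. In the first coordinate of $S_w(0)$, expand $\tau$ and discard the terms containing $a^{-i}$ with $i\geq3n$, at a cost of $O(\delta)$. What remains is congruent, modulo $a^{-(2n-1)}\Z$, to
\[
\sum_{k=2n}^{3n-1}a^{-k}\big(R_k+m^3Q_{k-2n}+m^4Q_{k-n}\big).
\]
Since $m^5\leq a$, it determines all the $R_k$ and $Q_k$, and hence all the $P_k$. The other coordinates determine the $Y_k$ and $Z_k$, and the modified points are $c\delta$-separated for a constant $c>0$. Thus $\dP F=\ub F\geq(3K+8)/(3K)$.

\medskip
For $\R^4$ we lift as in \cite{ban}, adding a fourth coordinate with a very small ratio and a different integer translation for each map. The open set condition then holds with a box, and (\ref{product}) still gives $\beta\leq1+1/K$. The new attractor projects onto the old one and lies in its product with a Cantor set of arbitrarily small box dimension, so the strict inequalities persist. \hfill\qed

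\section{Preliminary lemmas and their proofs}

\subsection{Free families}

Approximation by homogeneous subsystems is a standard device; see for example \cite{fs,rap1}. Our difficulty is that concatenations of distinct maps may coincide. We prevent this using the product formula for finitely generated fields, which goes back to Gubler and Moriwaki; see \cite[Section 1]{bps}. We recall the construction in order to verify (3) below.

\begin{lma}\label{places}
Let $\mathbb K\subset\R$ be a finitely generated field and let $r_1,\dots,r_q\in\mathbb K$ satisfy $0<|r_i|<1$. There is a measure space of absolute values $|\cdot|_v$ on $\mathbb K$, each ultrametric or induced by an embedding in $\mathbb C$, such that:
\begin{itemize}
\item[(1)] the set $\Omega_\infty$ of those of the second kind has finite measure;
\item[(2)] for each $x\neq0$ the function $v\mapsto\log|x|_v$ is integrable, with integral $0$;
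\item[(3)] the set of $v$ with $|r_i|_v<1$ for all $i$ has positive measure.
\end{itemize}
\end{lma}

\begin{proof}
Adjoin $\mathrm i=\sqrt{-1}$ to $\mathbb K$. Applying $x\mapsto(x+\mathrm i)/(x-\mathrm i)$ to a real transcendence basis gives a transcendence basis $z$ lying on a unit torus $\mathbb T^D$, where possibly $D=0$. On $\Q(z)$ take the absolute values $|x(y)|$, for $y\in\mathbb T^D$ with algebraically independent coordinates, with Haar probability measure. For each prime element $p$ of $\Z[z]$, up to sign, also take $\exp(-\mathrm{ord}_px)$ with mass $\int\log|p(y)|\,dy$. This mass is a logarithmic Mahler measure, so it is finite and non-negative. Unique factorisation gives (2) for $\Q(z)$.

Let $\theta$ be a primitive element over $\Q(z)$, with minimal polynomial $g$. Replace each absolute value by $\deg g$ extensions, one for each root of $g$ in an algebraic closure of the completion, labelling the complex roots measurably. The product of these extensions at $x$ is the absolute value of the norm of $x$, which gives (2). Integrability follows by bounding $x$ and $1/x$ in terms of the coefficients of their minimal polynomials. As $y\to z$, one root of $g$ tends to $\theta$ and the corresponding image of each $r_i$ tends to $r_i$. This gives (3).
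\end{proof}

\begin{lma}\label{free}
Let $t\in[0,\infty)^d$ and suppose that $\zeta_J(t+\varepsilon\one)=\infty$ for some $\varepsilon>0$. Then there is a family $\W$ such that
\begin{itemize}
\item[(1)] distinct finite sequences of words from $\W$ induce distinct maps of $\R^J$;
\item[(2)] $\log|\W|>\sum_{j\in J}t_j\chi_j(\W)$;
\item[(3)] the diagonal entries of the common linear part are positive, and agree only for equivalent coordinates.
\end{itemize}
\end{lma}

\begin{proof}
Consider the strongly connected graph with vertex set $G$ and an edge $e=(g,i)$ from $g$ to $p_i\circ g$ for each $g\in G$ and $i\in\I$. Attach to $e$ the map
\[
f_e(x)=(r_{e,j}x_j+b_{e,j})_{j\in J},\qquad r_{e,j}=r_{g(j)}(i),\quad b_{e,j}=b_{g(j)}(i),
\]
and to a path $\gamma$ the composition $f_\gamma$. Words correspond to paths starting at the identity, and knowing $\pi_JS_w$ amounts to knowing $f_\gamma$ and the restriction of the final vertex to $J$. Let $N(\gamma)$ be the vector which counts the occurrences of each edge in $\gamma$.

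\medskip\noindent\emph{Step 1: many paths with steady edge frequencies.} Call a path \emph{reduced} if it comes first, by length and then lexicographically, among the paths with the same endpoints and the same map. Subpaths of reduced paths are reduced. Hence, for a real vector $\varphi$ indexed by the edges,
\[
Z_n(\varphi)=\sum_{\gamma\text{ reduced},\ |\gamma|=n}e^{\langle\varphi,N(\gamma)\rangle}
\]
is submultiplicative. Let $\Lambda(\varphi)=\lim_n\frac1n\log Z_n(\varphi)=\inf_n\frac1n\log Z_n(\varphi)$. This function is finite, convex and non-decreasing, and adding a constant to every entry of $\varphi$ adds that constant to $\Lambda$. Put $\varphi_0(e)=\sum_{j\in J}t_j\log|r_{e,j}|$. The hypothesis implies that $\Lambda_0:=\Lambda(\varphi_0)>0$.

Choose a point $\varphi$ of differentiability with $\|\varphi-\varphi_0\|_\infty<\Lambda_0/4$. The gradient $\nu$ at $\varphi$ is a probability vector. Given $\eta>0$, call a path $\gamma$ of length $n$ \emph{steady} if its prefixes $\gamma|k$ satisfy
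\[
\|N(\gamma|k)-k\nu\|_\infty\leq\eta n\qquad(0\leq k\leq n).
\]
Choose $a>0$ with $\Lambda(\varphi\pm a1_e)\leq\Lambda(\varphi)\pm a\nu_e+a\eta/2$ for all $e$. Paths which are not steady contribute to $Z_n(\varphi)$ at most
\[
\sum_{k,e,\pm}\exp(-a\eta n\mp ak\nu_e)\,Z_k(\varphi\pm a1_e)\,Z_{n-k}(\varphi)\leq\exp\big(n\Lambda(\varphi)-a\eta n/2+o(n)\big).
\]
So for large $n$ the steady paths contribute at least $\frac12e^{n\Lambda(\varphi)}$. The endpoints and the vector $N(\gamma)$ take only polynomially many values. We therefore find a set $\Gamma$ of steady reduced paths of length $n$, with common endpoints and a common vector $N$, such that
\[
\log|\Gamma|+\langle\varphi_0,N\rangle\geq n\Lambda_0/3.
\]
The points $f_\gamma(0)$, $\gamma\in\Gamma$, are distinct.

\medskip\noindent\emph{Step 2: adding a spacer.} Fix $\alpha\in(0,1)$, independent of $\eta$, with $\alpha\|\varphi_0\|_\infty\leq\Lambda_0/6$. Let $\gamma_*$ be the prefix of length $\lfloor\alpha n\rfloor$ of one member of $\Gamma$. Let $\W$ consist of the words of the loops
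\[
c_0\,\gamma\,c_1\,\gamma_*\,c_2\qquad(\gamma\in\Gamma)
\]
at the identity, where $c_0,c_1,c_2$ are fixed connecting paths of bounded length. This is a family, and (2) holds for large $n$.

We may assume that $\chi_i(\W)\neq\chi_j(\W)$ for inequivalent $i,j$. Indeed, for each such pair in turn, append to $c_2$ a power of a fixed diagonal word which distinguishes $i$ from $j$. Some exponent at most $d^2$ leaves this pair untied and creates no new tie. Once (1) is proved, replacing $\W$ by $\W^2$ gives (3).

\medskip\noindent\emph{Step 3: freeness.} Suppose that (1) fails. The two sequences have the same length, since their linear parts agree. Comparing translations in a suitable coordinate $j\in J$, and removing initial zero terms, gives
\begin{equation}\label{relation}
\Delta_0+\rho\Delta_1+\dots+\rho^L\Delta_L=0,\qquad\Delta_0\neq0.
\end{equation}
Here $\rho$ is the $j$th ratio of $\W$, and each $\Delta_l$ is the $j$th coordinate of some $f_\gamma(0)-f_{\gamma'}(0)$ with $\gamma,\gamma'\in\Gamma$.

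Apply Lemma \ref{places} to the field generated by the coefficients of the IFS and to its ratios. Define the integrable functions
\[
u_v=\sum_e\nu_e\log|r_{e,j}|_v,\qquad M_v=1_{\Omega_\infty}(v)+\sum_e\Big(\big|\log|r_{e,j}|_v\big|+\log^+|b_{e,j}|_v\Big).
\]
They do not depend on $n$ or $\eta$. Parts (2) and (3) of that lemma give $\int u^+=\int u^->0$. By steadiness, for large $n$ and all $v$,
\[
\log|\Delta_l|_v\leq nu_v^++2\eta nM_v,\qquad\log|\rho|_v\leq(1+\alpha)nu_v+3\eta nM_v.
\]
From (\ref{relation}) we get $|\Delta_0|_v\leq\min\{1,|\rho|_v\}\max_l|\Delta_l|_v$ for ultrametric $v$. On $\Omega_\infty$ the same holds with an extra factor $2$, as one sees by summing a geometric series when $|\rho|_v\leq1/2$. Hence
\[
\log|\Delta_0|_v\leq nu_v^+-(1+\alpha)nu_v^-+6\eta nM_v.
\]
Integrating gives $0\leq-\alpha\int u^-+6\eta\int M$. This is false for every $j\in J$ if $\eta$ was chosen small enough.
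\end{proof}

\subsection{Entropy of a homogeneous system}\label{entropy}

Let $A=\mathrm{diag}(e^{-\chi_1},\dots,e^{-\chi_m})$ with all $\chi_j>0$, and let $D_0,D_1,\dots$ be independent copies of a finitely supported random vector in $\R^m$. Put
\[
X=\sum_{k\geq0}A^kD_k,\qquad X_n=\sum_{k<n}A^kD_k.
\]
Following Rapaport \cite{rap1}, we measure entropy on grids adapted to $A$. For a bounded random vector $Y$ and $k\leq l$ write
\[
[Y]_k=\lfloor A^{-k}Y\rfloor\in\Z^m,\qquad H_k(Y)=H([Y]_k),\qquad H_{k,l}(Y)=H([Y]_l\mid[Y]_k).
\]
We use the following standard facts. First, $H_{k,l}=H_l-H_k+O(1)$ and $H_{k,l}=O(l-k)$. Secondly, these quantities change by $O(1)$ if $Y$ is translated, or perturbed by $A^lZ$ with $Z=O(1)$. Thirdly, conditioning on further information does not increase $H_{k,l}$ on average. Conditioning on $Y$ and $D_0,\dots,D_{k-1}$ therefore gives
\begin{equation}\label{base}
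H_{k,k+n}(X+Y)\geq H_n(X)-O(1)
\end{equation}
whenever $Y$ is independent of the digits. In particular $H_n(X)$ is superadditive up to a constant, so $\kappa=\lim_nH_n(X)/n$ exists.

For an $A$-invariant subspace $V$ put
\[
h_V=\lim_n\tfrac1nH(X_n\bmod V),\qquad\chi(V)=-\log\det(A|_V),\qquad h=h_{\{0\}}.
\]
These limits exist by subadditivity. Theorem \ref{line} implies that
\begin{equation}\label{thin}
\kappa=h\qquad\text{if }H(D_0)\leq\min_j\chi_j.
\end{equation}
Indeed, in that case each coordinate of $X_n$ has entropy $o(n)$ given the same coordinate of $[X_n]_n$, so $H(X_n\mid[X_n]_n)=o(n)$. We shall deduce the following from (\ref{thin}).

\begin{lma}\label{dich}
There is an $A$-invariant subspace $V$ with $\kappa\geq h_V+\chi(V)$.
\end{lma}

An \emph{eigenline} is a one-dimensional $A$-invariant subspace $\ell$. The orthogonal projection $P_\ell$ onto $\ell^\perp$ commutes with $A$, so we may define $\kappa_\ell=\lim_nH_n(P_\ell X)/n$. The next lemma is a version of the entropy increase theorems of Hochman \cite{hoc} and Rapaport \cite{rap1}, and is proved by their method of repeated convolution. It allows equal eigenvalues and does not require the projections to have full dimension.

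\begin{lma}\label{growth}
Suppose that $\kappa<\kappa_\ell+\chi(\ell)$ for every eigenline $\ell$. For each $\varepsilon>0$ there is $c>0$ such that, for all large $M$ and all $Y\in[0,1]^m$ independent of the digits,
\[
H_M(Y)\geq\varepsilon M\quad\Longrightarrow\quad H_M(X+Y)\geq(\kappa+c)M.
\]
\end{lma}

\begin{proof}
\emph{Step 1: smoothing along an eigenline.} The sequences $H_n(P_\ell X)$ are superadditive up to a constant independent of $\ell$. For fixed $n$, a small enough change of $\ell$ changes $H_n(P_\ell X)$ by $O(1)$. Since the set of eigenlines is compact, there is $c_0>0$ such that
\[
H_n(P_\ell X)+n\chi(\ell)\geq(\kappa+c_0)n
\]
for all $\ell$ and all large $n$. Take $n$ large and put $\eta=\min_je^{-n\chi_j}$.

Let $W=\sum_i\xi_iu_i$, where the $\xi_i$ are independent fair signs, independent of $X$, and the $u_i$ are fixed vectors satisfying
\begin{equation}\label{aligned}
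|u_i|\leq\eta,\qquad|P_\ell u_i|\leq2\eta|u_i|,\qquad1\leq\sum_i|u_i|^2\leq2
\end{equation}
for some eigenline $\ell$. Both $W$ and $A^{-n}P_\ell W$ have bounded second moments, so $H_0(X+W)$ and $H_n(P_\ell W)$ are $O(1)$. The pair $[X+W]_n$, $[P_\ell W]_n$ determines $[P_\ell X]_n$ up to boundedly many choices. Hence
\[
H_n(X+W)\geq H_n(P_\ell X)+H([X+W]_n\mid X)-O(1).
\]
A cell of level $n$ projects to an interval of length $O(e^{-n\chi(\ell)})$ in $\ell$. By the Berry--Esseen theorem, the component of $W$ along $\ell$ lies in such an interval with probability $O(e^{-n\chi(\ell)})$. It follows that
\begin{equation}\label{gain}
H_{0,n}(X+W)\geq(\kappa+c_0)n-O(1).
\end{equation}

\medskip\noindent\emph{Step 2: finding signs in $Y$.} Let $Y'$ be a conditionally independent copy of $Y$ given $[Y]_k$, and put $u^{(k)}=\frac12A^{-k}(Y-Y')$. Then $|u^{(k)}|\leq\sqrt m$, and $Y$ has the law of $\frac12(Y+Y')+\xi A^ku^{(k)}$, where $\xi$ is an independent fair sign. For an integer $q$ let $\rho=\min_je^{-q\chi_j}$. Then
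\[
H_{k,k+q}(Y)=H([Y]_{k+q}\mid[Y]_k,Y')\leq O(1)+O(q)\,\mathbb P(|u^{(k)}|\geq\rho).
\]
The sum of the left side over $0\leq k<M$ is at least $q\varepsilon M-O(M+q^2)$. Fixing $q$ large in terms of $\varepsilon$, we obtain $c_1>0$, independent of $n$, such that
\[
\sum_{k<M}\mathbb P(|u^{(k)}|\geq\rho)\geq5c_1M\qquad\text{for large }M.
\]

Let $\rho\leq|u|\leq\sqrt m$. The ratio of the norms of two non-zero eigenspace components of $A^iu$ is a non-constant geometric progression in $i$. So there is $Q=Q(\eta)$ such that, for all but $Q$ values of $i\geq0$, the vector $A^iu$ has norm at most $\eta$ and makes an angle at most $\eta$ with an eigenline. By averaging, some $i<2Q$ works for at least half of the total probability in the last sum. Write $A^ku^{(k)}=A^{k-i}(A^iu^{(k)})$ and rename $k-i$ as $k$.

We conclude that, for large $M$, at least $c_1M$ values $k\in[0,M)$ are \emph{good} in the following sense. The vector $Y$ has the law of $Z+\xi A^ku$, with $\xi$ a fair sign independent of $(Z,u)$, and with probability at least $c_1$ the vector $u$ satisfies $\eta'\leq|u|\leq\eta$ and makes an angle at most $\eta$ with an eigenline. Here $\eta'=\rho\min_je^{-2Q\chi_j}$.

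\medskip\noindent\emph{Step 3: adding copies of $Y$.} Let $Y_1,\dots,Y_K$ be independent copies of $Y$ and put $U=X+Y_1+\dots+Y_K$. For good $k$, represent $Y_i$ as $Z_i+\xi_iA^ku_i$. Apply the pigeonhole principle to a finite $\eta$-net of eigenlines. If $K$ is large in terms of $\varepsilon$ and $n$, then with probability at least $1/2$ some subcollection of the $u_i$ satisfies (\ref{aligned}). Condition on $D_0,\dots,D_{k-1}$, on all the $(Z_i,u_i)$, and on the signs outside this subcollection. By (\ref{base}) and (\ref{gain}),
\[
H_{k,k+n}(U)\geq(\kappa+c_0/2)n-o(n).
\]
For all other $k$ we have $H_{k,k+n}(U)\geq\kappa n-o(n)$. The sum of these entropies over $k<M$ is at most $nH_M(U)+O(M+n^2)$. So we may fix $n$, and then $K$, such that $H_M(U)\geq(\kappa+c_0c_1/4)M$ for all large $M$.

The Kaimanovich--Vershik inequality \cite{kv} (see also \cite{hoc}) says that adding $K$ independent copies of a discrete random vector increases entropy by at most $K$ times as much as adding one. Applied to $[X]_M$ and the $[Y_i]_M$, it gives
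\[
H_M(U)-H_M(X)\leq K\big(H_M(X+Y)-H_M(X)\big)+O_K(1).
\]
The lemma follows with $c=c_0c_1/(8K)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dich}]
We use induction on $m$, the case $m=0$ being trivial. If $\kappa\geq h$, take $V=\{0\}$. If $\kappa\geq\kappa_\ell+\chi(\ell)$ for some eigenline, apply the inductive hypothesis to $P_\ell X$ in an eigenbasis of $\ell^\perp$, and add $\ell$ to the resulting subspace. The change of basis alters entropies by $O(1)$. It remains to rule out the case in which $\kappa<h$ and Lemma \ref{growth} applies.

Fix an integer $R\geq2$ with $H(D_0)\leq R\min_j\chi_j$. Let $N$ be large, put $M=(R-1)N$ and $k_l=lRN$, and thin out the digits by setting
\[
T=\sum_{l\geq0}\ \sum_{k_l\leq k<k_l+N}A^kD_k.
\]
This is a series of the same kind as $X$, with matrix $A^{RN}$ and digits distributed as $X_N$, and (\ref{thin}) applies to it. The vector $X_{LRN}$ is a sum of linear images of $R$ copies of the $L$th partial sum of this series. That partial sum therefore has entropy at least $hLN$, and so $H_{k_L}(T)\geq hLN-o(L)$.

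Put $a_l=H_{k_l,k_l+N}(T)$ and $b_l=H_{k_l+N,k_{l+1}}(T)$, and define $a_l',b_l'$ in the same way for $X$. Let $a,b,a',b'$ be the limits of their averages over $l<L$, along a common subsequence of $L$. Then
\begin{equation}\label{totals}
a+b\geq hN-O(1),\qquad a'+b'\leq\kappa(N+M)+O(1).
\end{equation}
By (\ref{base}), $a'\geq\kappa N-o(N)$ and $b'\geq\kappa M-o(N)$. Since $X-T$ is independent of $T$, also $a'\geq a-O(1)$. Hence $a\leq\kappa N+o(N)$, and
\begin{equation}\label{spill}
b\geq(h-\kappa)N-o(N).
\end{equation}

Let $k=k_l+N$, and let $Y$ have the law of $A^{-k}T-[T]_k$ conditioned on $[T]_k$. The expectation of $H_M(Y)$ is $b_l+O(1)$, and $H_M(Y)=O(M)$. By (\ref{spill}) there is $\varepsilon>0$, independent of $N$, such that the probability that $H_M(Y)\geq\varepsilon M$ has average at least $\varepsilon$ over $l$. Now condition on $[T]_k$ and on all digits which neither occur in $T$ nor have index in $[k,k+M)$. Then $X$ becomes a translate of $A^k(Y+X_M')$, where $X_M'$ is a copy of $X_M$ independent of $Y$. Lemma \ref{growth} and (\ref{base}) give
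\[
b'\geq(\kappa+\varepsilon c)M-o(N),
\]
with $c$ independent of $N$. Together with $a'\geq\kappa N-o(N)$, this contradicts (\ref{totals}) for large $N$.
\end{proof}

\subsection{Proof of Lemma \ref{criteria}}\label{critproof}

Fix a graded $V\neq\R^J$. If $V=\{0\}$, in particular if $|J|=1$, then $n_{J,V}=1$.

(a) Divide the $j$th coordinate by $\lambda_j(w)$ for each $j\in J$. The differences of translations counted by $n_{J,V}(w)$ become a uniformly separated subset of $V$, whose unit neighbourhood in $V$ has volume $O(\lambda_V(w)^{-1})$. Hence $n_{J,V}(w)=O(\lambda_V(w)^{-1})$.

(b) Here $V$ is a coordinate subspace omitting some $j\in J$, so $n_{J,V}=1$.

(c) Choose $I\subseteq J$, containing $\dim(V\cap\R^C)$ elements of each class $C$, such that $\pi_I$ is injective on $V$. Then, for any box-like IFS,
\begin{equation}\label{product}
n_{J,V}(w)\leq\prod_{j\in I}\#\{\pi_jS_{w'}:A_{w'}=A_w\},\qquad\lambda_V(w)=\prod_{j\in I}\lambda_j(w).
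\end{equation}
If $\zeta_{\{j\}}((1+\varepsilon)\one)$ were infinite, Lemma \ref{free} and Theorem \ref{line} would give a measure of dimension $1$ on $\pi_jF$. So it is finite, and the $j$th factor in the first product is $O(\lambda_j(w)^{-1-\varepsilon})$ for every $\varepsilon>0$. \hfill\qed

\section{Proof of Theorem \ref{main}}\label{mainproof}

Every open set which meets the compact set $F$ contains some $S_w(F)$, so $\dP F=\ub F$; see \cite{fal}. It remains to estimate $N_\delta(F)$. Call a family $\W$ \emph{$J$-separated} if the sets $\pi_JS_w(F)$, $w\in\W$, are pairwise disjoint. The work of the previous section enters through the following lemma.

\begin{lma}\label{key}
Let $J$ be relevant with $\lb\pi_JF<|J|$, and let $t\in[0,\infty)^d$. Suppose that
\[
\log|\W|\leq\sum_{j\in J}t_j\chi_j(\W)
\]
for every $J$-separated family $\W$. Then $\zeta_J(\beta t+\varepsilon\one)<\infty$ for all $\varepsilon>0$.
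\end{lma}

\begin{proof}
Suppose not, and let $\W$ be given by Lemma \ref{free} applied to $\beta t$. Write $\chi_j=\chi_j(\W)$. In Section \ref{entropy} take $A$ to be the common linear part on $\R^J$, and $D_0=\pi_JS_w(0)$ with $w$ uniform in $\W$. Then $X\in\pi_JF$ and $h=\log|\W|>\beta\sum_{j\in J}t_j\chi_j$. Let $V$ be given by Lemma \ref{dich}. It is graded, by Lemma \ref{free}(3).

If $V=\R^J$, then $\kappa\geq\sum_{j\in J}\chi_j$, so the cells of level $n$ which meet $\pi_JF$ have total volume at least $e^{-o(n)}$. Their diameter decays exponentially in $n$, so the $\delta$-neighbourhood of $\pi_JF$ has volume $\delta^{o(1)}$. This contradicts $\lb\pi_JF<|J|$.

Thus $V\neq\R^J$. For each $b>\beta$, the definition of $\beta$ gives
\[
H(X_n\mid X_n\bmod V)\leq bn\chi(V)+O(1).
\]
Hence $h\leq h_V+\beta\chi(V)\leq\beta\kappa$, and so $\kappa>\sum_{j\in J}t_j\chi_j$.

The vector $[X_n]_n$ takes at least $e^{\kappa n-o(n)}$ values. Fix an integer $q>\mathrm{diam}\,F+2$, keep the values in the most popular class modulo $q\Z^J$, and choose one word of $\W^n$ for each. These words form a $J$-separated family with at least $e^{\kappa n-o(n)}$ members, which violates the hypothesis for large $n$.
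\end{proof}

As in \cite{kol}, we treat each order in which the coordinates can reach the scale $\delta$ separately. Having fixed a permutation $\sigma$, we relabel the coordinates so that it is the identity, and write $J_k=\{1,\dots,k\}$.

\bigskip\noindent\textbf{Upper bound}

\medskip\noindent
Let $0<\delta<1$. For an infinite word, let $n_j$ be the length of its first prefix with $\lambda_j\leq\delta$. There are finitely many permutations, so it suffices to cover the points coded by words with $n_1\geq\dots\geq n_d$ by $O(\delta^{-(t_1+\dots+t_d)})$ cubes, for any $t$ admissible for the identity. Let $k_0\geq0$ be the largest $k$ with $t_1,\dots,t_k\geq1$.

Put $n_{d+1}=0$, let $u_k$ be the prefix of length $n_{k+1}$, and write $u_{k-1}=u_kw_k$. For each $g\in G$ fix a word $e_g$ with permutation $g$. The \emph{code} of the infinite word is the list of pairs
\[
g_k=p_{u_k},\qquad\phi_k=\pi_{J_k}S_{e_{g_k}w_k}\qquad(k_0<k\leq d).
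\]
Both $\pi_{J_k}S_{u_k}$ and $\pi_{J_k}S_{e_{g_k}}$ are invertible affine functions of the coordinates in $g_k(J_k)$. So $\pi_{J_k}S_{u_k}$ and $(g_k,\phi_k)$ together determine $\pi_{J_k}S_{u_{k-1}}$, and
\begin{equation}\label{ratio}
\lambda_j(\phi_k)\asymp\lambda_j(u_{k-1})/\lambda_j(u_k)\qquad(j\in J_k).
\end{equation}
By downward induction on $k$, the code determines $\pi_jS_{u_{j-1}}$ for $j>k_0$ and $\pi_jS_{u_{k_0}}$ for $j\leq k_0$. In the first case $\lambda_j(u_{j-1})\asymp\delta$, and in the second $\lambda_j(u_{k_0})$ is at least a constant multiple of $\delta$. The number of cubes needed for the points with a given code is therefore at most a constant multiple of
\[
\prod_{j\leq k_0}\Big(\frac{\lambda_j(u_{k_0})}{\delta}\Big)^{t_j}\ \asymp\ \delta^{-(t_1+\dots+t_d)}\prod_{k>k_0}\ \prod_{j\in J_k}\lambda_j(\phi_k)^{t_j},
\]
where we have telescoped (\ref{ratio}).

Now sum over all codes. If $k>k_0$ and $J_k$ is relevant, the $k$th factor sums to at most $|G|\zeta_{J_k}(t)<\infty$. If $J_k$ is not relevant, then $w_k$ is empty, since otherwise $J_k=\{j:\lambda_j(u_k)>\delta\}$. That factor then sums to at most $|G|$. This proves that $\ub F\leq s$.

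\bigskip\noindent\textbf{Lower bound}

\medskip\noindent
Fix any permutation and relabel as above. Now let $k_0$ be the largest $k$ with $\lb\pi_{J_k}F=k$, or $0$ if there is none. Let $\mathcal C\subset\R\times\R^d$ be the convex cone generated by the vectors
\[
\big(\log|\W|;\ \chi_1(\W),\dots,\chi_k(\W),0,\dots,0\big)\qquad(k>k_0,\ \W\text{ a $J_k$-separated family})
\]
and the vectors $(1;\mathbf e_j)$ for $j\leq k_0$, where $\mathbf e_j$ is a standard basis vector. For $x\in[0,\infty)^d$ put
\[
\Phi(x)=\sup\{r:(r;y)\in\mathcal C\text{ for some }y\leq x\},
\]
with the coordinatewise order. We claim that
\begin{equation}\label{primal}
\Phi(\one)\leq\lb F.
\end{equation}

Take $(r;y)\in\mathcal C$ with $y\leq\one$. Write it using $J_{k_i}$-separated families $\W_i$ with coefficients $a_i\geq0$, ordered so that $k_1\geq k_2\geq\dots$, and the vectors $(1;\mathbf e_j)$ with coefficients $b_j\geq0$. Let $\delta=e^{-N}$. Form all concatenations $u$ of $\lfloor a_1N\rfloor$ words from $\W_1$, followed by $\lfloor a_2N\rfloor$ words from $\W_2$, and so on.

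Suppose that two of these first differ at a word from $\W_i$. Their common prefix is diagonal and, by the ordering and $y\leq\one$, has $\lambda_j\geq\delta$ for all $j\leq k_i$. Since $\W_i$ is $J_{k_i}$-separated, the sets $S_u(F)$ are mutually $c\delta$-separated, with $c>0$ independent of $N$.

Moreover $\lambda_j(u)\geq\delta e^{b_jN}$ for $j\leq k_0$. If $k_0>0$, the $\delta$-neighbourhood of $\pi_{J_{k_0}}S_u(F)$ contains the image of the $\delta$-neighbourhood of $\pi_{J_{k_0}}F$, and the latter neighbourhood has volume $\delta^{o(1)}$. Thus $N_\delta(S_u(F))\geq\exp(N\sum_jb_j-o(N))$, which is trivially true if $k_0=0$. Summing over $u$ gives $N_\delta(F)\geq e^{rN-o(N)}$, and (\ref{primal}) follows.

The function $\Phi$ is concave, non-decreasing and positively homogeneous, and it is finite by (\ref{primal}). Let $t$ be a supergradient of $\Phi$ at $\one$. Then
\[
t\geq0,\qquad\Phi(\one)=t_1+\dots+t_d,\qquad\Phi(x)\leq\langle t,x\rangle\ \text{ for all }x.
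\]
Apply the last inequality to the generators of $\mathcal C$. It shows that $t_j\geq1$ for $j\leq k_0$, and that $t$ satisfies the hypothesis of Lemma \ref{key} for every relevant $J_k$ with $k>k_0$. Hence $\beta t+\varepsilon\one$ is admissible for our permutation, for every $\varepsilon>0$. The corresponding infimum in (\ref{sdef}) is therefore at most $\beta\,\Phi(\one)\leq\beta\,\lb F$. The permutation was arbitrary, so $s\leq\beta\,\lb F$. \hfill\qed

\end{document}
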